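\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ksf}{\mathsf{k}}
\newcommand{\mc}{\mathcal}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Mayer}{\mathrm{Mayer}_{\beta,p,\lambda}}

\begin{document}
\title[Free-energy expansion for the two-component plasma]
{A Short Proof of the Free-energy Expansion\\ for the Two-component Plasma}
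\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the canonical two-component Coulomb gas in the plane at inverse
temperature $\beta>2$, with charges smeared at a small scale $\lambda$. Boursier
and Serfaty proved that its free energy is that of independent dipoles, corrected
by a Mayer series whose truncation order jumps at the thresholds $\beta_k=4-2/k$,
up to an explicit error. We give a short proof of this theorem for every
$\beta>2$, with the same error. We expand the sine--Gordon representation to a
fixed finite order. A residue formula bounds the coefficients, Jensen's inequality
bounds the remainder, and the Cauchy--Schwarz inequality transfers the result to
the canonical ensemble.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Setting and aim of the paper}
Place $N$ positive and $N$ negative unit charges in the square
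$\Lambda=[0,\sqrt N]^2$, with logarithmic interaction at inverse temperature
$\beta>2$. The Boltzmann factor $|x-y|^{-\beta}$ of two opposite charges is not
locally integrable. One therefore smears each charge over a disk of small radius
$\lambda$, and most charges bind into dipoles of that size. Formally, a group of
$k$ dipoles whose lengths and mutual distances are of order $r$ has weight
$r^{(4-\beta)k-2}$ per unit area and per dyadic scale. The exponent changes sign at
\[
\beta_k:=4-\frac2k .
\]
Boursier and Serfaty \cite[Theorem~1]{BS25} turned this power counting into an
expansion of the partition function. For $\beta_p<\beta<\beta_{p+1}$, it reads
\[
\log Z_{N,\beta}^\lambda=\text{independent-dipole term}
+\text{Mayer series truncated at $p$}
+O\bigl(N\lambda^{\frac{2(\beta-2)}{4-\beta}}\bigr).
\]
The error has an extra logarithm at the thresholds. For $\beta\geq4$, the series
may be truncated at any order $p_0$, with error $O(N\lambda^{2p_0})$.

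Our aim is to give a short proof of this result, which is restated in full as
Theorem~\ref{thm}. The proof has three ingredients.
\begin{itemize}
\item \emph{Complex charges.} A symmetrized neutral group of charges of size $s$
is, up to a constant, an exact superposition of groups with complex charges $t/s$
times larger, of total weight $O((s/t)^2)$. This identity contains all the
cancellations that we need.
\item \emph{Two changes of measure.} The error made by truncating perturbation
theory is bounded on each side by an expectation. Under both measures involved the
field is sub-Gaussian, so large fields need no separate treatment.
\item \emph{Log-convexity.} The canonical partition functions are limits of the
moments of a nonnegative random variable. This gives the equivalence of ensembles
with no loss in the error term.
\end{itemize}

\subsection{Prior results on the model}
The proof in \cite{BS25} works with the particles. It compares the energy with two
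finite-range models, sorts the dipoles into multipoles and into good and bad ones,
and proves the convergence of two cluster expansions by means of ear
decompositions of Eulerian graphs. The free-energy expansion is then deduced from
a large-deviation result for the numbers of multipoles \cite[Theorem~2]{BS25}. We
use none of these steps, and we do not reprove that second theorem. We do follow
\cite{BS25} for two short combinatorial arguments tied to the form of the
statement, namely the factorization of the matching constraint and the reduction
to hypertrees. Both are proved below.

\subsection{Cumulants and sine--Gordon flows}
The thresholds $\beta_k$ were identified in \cite{BGN82,GN85}. The range $\beta<4$
is the subcritical range of the sine--Gordon model. Ultraviolet stability in this
whole range was established by multiscale expansions in \cite{NRS86}, and by
polymer renormalization in \cite{DH00,Pel25}. Our separate treatment of charged
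and neutral terms, with analyticity in the field, is modeled on Dimock and Hurd
\cite{DH00}. We need it only at fixed order. The flow equation for the cumulants
is that of Brydges and Kennedy \cite{BK87}.

The closest works are those of Meyer \cite{Mey26} and of Bonnefont, Rajam\"aki and
Vargas \cite{BRV26}, the latter building on \cite{LRV23}. They concern the
ultraviolet limit in a fixed volume. Both use charge conjugation to bound every
order of perturbation theory for $\beta<4$, through a multipole Mayer expansion
and through iterated differences of kernels, respectively.
Proposition~\ref{prop:orders} plays the role of their estimates, and versions of
the It\^o identity \eqref{eq:ito} appear in both papers. See also Radu \cite{Rad26}
for Hessian bounds on the exact effective potential in the same range.

The Gaussian domination used for our upper bound goes back to Fr\"ohlich and Park
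\cite{FP78}. The lower bound is a choice of drift in the sense of
\cite{BD98,BG20}. The representation of canonical partition functions as moments
can be found in Wu's appendix to \cite{LSZ17}. What we add is the use of complex
charges in Lemma~\ref{lem:contraction}, the combination of the two changes of
measure into a bound proportional to the volume, and the argument of
Lemma~\ref{lem:ensembles}.

\section{Definitions, method of proof and main result}

\subsection{Model}
Let $\chi\geq0$ be a bounded radial function of integral $1$, supported in the
unit disk. For $0<\lambda\leq1$, set $\chi_\lambda=\lambda^{-2}\chi(\cdot/\lambda)$
and $\g_\lambda=(-\log|\cdot|)*\chi_\lambda*\chi_\lambda$. The function $\g_1$ is
Lipschitz and equals $-\log|x|$ for $|x|\geq2$, and
$\g_\lambda(x)=\g_1(x/\lambda)-\log\lambda$. The energy of positive charges
$x_1,\dots,x_k$ and negative charges $y_1,\dots,y_k$ is
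\begin{equation}\label{eq:energy}
\F_\lambda:=\frac12\iint\g_\lambda(x-y)\dd\rho(x)\dd\rho(y)-k\g_\lambda(0)
=-\sum_i\g_\lambda(x_i-y_i)+\sum_{i<j}v_{ij},
\end{equation}
where $\rho=\sum_i(\delta_{x_i}-\delta_{y_i})$ and
$v_{ij}=\g_\lambda(x_i-x_j)+\g_\lambda(y_i-y_j)-\g_\lambda(x_i-y_j)-\g_\lambda(x_j-y_i)$.
We set
\[
Z_{N,\beta}^\lambda:=\int_{\Lambda^{2N}}e^{-\beta\F_\lambda},
\qquad \mc Z_\beta:=\int_{\R^2}e^{\beta\g_1}.
\]

\subsection{Dipole activities and Mayer series}
Write $[n]=\{1,\dots,n\}$. The \emph{stable matching} is the permutation obtained
by pairing the closest two opposite charges, deleting them, and repeating. Let
$\mc A_{ij}$ be the event that this procedure, applied to $x_i,x_j,y_i,y_j$ alone,
pairs $x_i$ with $y_i$. We ignore ties, which occur on a null set.

\begin{definition}[Dipole activity]
Let $\mu$ be the probability measure on $\Lambda^2$ with density proportional to
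$e^{\beta\g_\lambda(x-y)}$. For $k\geq2$, set
\[
\K_k:=\sum_{E}\E_{\mu^{\otimes k}}\Bigl[\prod_{ij\in E}
\bigl(e^{-\beta v_{ij}}\indic_{\mc A_{ij}}-1\bigr)\Bigr],
\]
where $E$ runs over the edge sets of connected graphs on $[k]$. This number
depends on $\beta,\lambda,N$. It is denoted by
$\K^{\mathrm{dip}}_{\beta,\lambda}(V)$, with $|V|=k$, in \cite{BS25}.
\end{definition}

\begin{definition}[Truncation order and error rate]
Fix an integer $p_0\geq1$. For $2<\beta<4$, let $p$ be the largest integer with
$\beta_p<\beta$, and set
\[
\delta_{\beta,\lambda}:=\lambda^{\frac{2(\beta-2)}{4-\beta}}
\bigl(1+|\log\lambda|\,\indic_{\beta=\beta_{p+1}}\bigr).
\]
For $\beta\geq4$, set $p:=p_0$ and $\delta_{\beta,\lambda}:=\lambda^{2p_0}$.
\end{definition}

For a tuple of sets $\mathbf V=(V_1,\dots,V_n)$, let $G(\mathbf V)$ be the graph
on $[n]$ in which $i\neq j$ are adjacent when $V_i\cap V_j\neq\emptyset$. We call
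$\mathbf V$ a \emph{cluster} if $G(\mathbf V)$ is connected and
$2\leq|V_i|\leq p$ for all $i$. A cluster is a \emph{hypertree} if
$|\bigcup_iV_i|+n-\sum_i|V_i|=1$. The Ursell function of a graph $G$ is
$\mathrm I(G)=\sum_H(-1)^{|E(H)|}$, the sum being over its connected spanning
subgraphs.

\begin{definition}[Cluster series and Mayer series]
Set
\begin{equation}\label{eq:SN}
S_N:=\sum_{n\geq1}\frac1{n!}
\sum_{\substack{(V_1,\dots,V_n)\ \mathrm{cluster}\\ V_i\subset[N]}}
\mathrm I(G(\mathbf V))\prod_{i=1}^n\K_{|V_i|}.
\end{equation}
With $\ksf_k:=\lim_{N\to\infty}N^{k-1}\K_k$ and $d_l:=|\{i:l\in V_i\}|$, set
\begin{equation}\label{eq:Mayer}
\Mayer:=\sum_{n\geq1}\frac{(-1)^n}{n!}\sum_{k\geq1}\frac1{k!}
\sum_{\substack{(V_1,\dots,V_n)\ \mathrm{hypertree}\\ \bigcup_iV_i=[k]}}
\ \prod_{l=1}^k(d_l-1)!\prod_{i=1}^n\ksf_{|V_i|}.
\end{equation}
\end{definition}

\subsection{Statement of the main result}
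\begin{theorem}[Free-energy expansion, {\cite[Theorem~1]{BS25}}]\label{thm}
Let $\beta>2$. There are $C,\lambda_0>0$, depending only on $\beta,p_0,\chi$, such
that items (1) and (3) hold for $\lambda<\lambda_0$ and $N\geq N_0(\lambda)$.
\begin{enumerate}
\item We have $0<Z_{N,\beta}^\lambda<\infty$, the series $S_N$ converges
absolutely, and
\[
\bigl|\log Z_{N,\beta}^\lambda-2N\log N
-N\bigl((2-\beta)\log\lambda+\log\mc Z_\beta-1\bigr)-S_N\bigr|
\leq CN\delta_{\beta,\lambda}.
\]
\item If $k\geq2$ and $\beta>\beta_k$, then the limit $\ksf_k$ exists for every
$\lambda\in(0,1)$, and $|\ksf_k|\leq C_{\beta,k,\chi}\lambda^{2(k-1)}$.
\item The series \eqref{eq:Mayer} converges absolutely, and
$|S_N+N\,\Mayer|\leq CN\delta_{\beta,\lambda}$.
\end{enumerate}
\end{theorem}

\subsection{Method of proof and plan of the paper}\label{sub:method}
We measure lengths in units of $\lambda$ and let the number of pairs fluctuate.
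For a square $\Omega$, set $Z_0=1$ and
\begin{equation}\label{eq:Xi}
Z_k:=\int_{\Omega^{2k}}e^{-\beta\F_1},\qquad
\Xi(z):=\sum_{k\geq0}\frac{z^{2k}}{k!^2}Z_k,\qquad
\log\Xi(z)=|\Omega|\sum_{k\geq1}b_k(\Omega)z^{2k}.
\end{equation}
The last identity, between formal series, defines $b_k(\Omega)$. In
Sections~\ref{sec:cumulants} and~\ref{sec:pressure}, we fix an exponent
\begin{equation}\label{eq:a}
a\in(0,1)\quad\text{with}\quad a\geq2-\beta/2 .
\end{equation}
The effective fugacity at length $t$ will be at most of order $zt^a$, so
perturbation theory is useful up to the length $R=z^{-1/a}$.

Section~\ref{sec:cumulants} bounds each order of perturbation theory.
Section~\ref{sec:pressure} shows that finitely many orders determine $\log\Xi(z)$
up to $O(1)$ per square of side $R$. Section~\ref{sec:canonical} takes $z$ of
order $\lambda$ and deduces Theorem~\ref{thm}.

\subsection{Notation}
Constants $C$ and $L$ may depend on $\beta,\chi,a,p_0$ and on the order $n$ of
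perturbation theory. They never depend on $\Omega,z,\lambda,N$ or on the scales
$s,t,T$. A \emph{functional} is a function of a real continuous field $\varphi$ on
$\R^2$. It is \emph{even} if $F(-\varphi)=F(\varphi)$, and ``$\const$'' denotes a
functional that does not depend on $\varphi$. For a finitely supported complex
measure $\rho$, we write $\varphi(\rho)=\int\varphi\dd\rho$ and
$e_\rho(\varphi)=e^{i\varphi(\rho)}$.

\section{Sine--Gordon formulation and cumulant bounds}\label{sec:cumulants}

\subsection{Sine--Gordon formulation}
We use a standard finite-range decomposition of the logarithm, which is checked in
Appendix~\ref{app}.

\begin{lemma}\label{lem:kernel}
There are real even functions $h_t$, $t>1$, supported in $B(0,t)$ and continuous
in $(t,y)$, such that
\begin{equation}\label{eq:h}
|h_t|\leq Ct^{-3/2},\qquad |h_t(y)-h_t(y')|\leq Ct^{-5/2}(1+|y-y'|),\qquad
\int h_t^2=\frac\beta t+O(t^{-2}).
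\end{equation}
Moreover, there is $c\in\R$ such that, for every $x$, as $T\to\infty$,
\begin{equation}\label{eq:cov}
\int_1^T h_t*h_t(x)\dd t=\beta\g_1(x)+\beta\log T+c+o(1).
\end{equation}
\end{lemma}

Let $\xi$ be a white noise on $(1,T)\times\R^2$ under a probability measure $\PP$.
For $1\leq t\leq T$, the field made of the scales larger than $t$ is
\[
\phi_t(x):=\int_t^T\!\!\int h_r(y-x)\,\xi(\mathrm dr,\mathrm dy).
\]
By Lemma~\ref{lem:kernel}, $\E(\phi_t(x)-\phi_s(x'))^2\leq C(|t-s|+|x-x'|)$, so we
may take this Gaussian field to be continuous. Set $\gamma=e^{\beta\g_1(0)/2}$ and
$U(\varphi)=2\gamma\int_\Omega\cos\varphi$. Then
\begin{equation}\label{eq:expand}
e^{zU}=\sum_{n\geq0}\frac{(\gamma z)^n}{n!}\sum_{\sigma\in\{\pm1\}^n}
\int_{\Omega^n}e_{\rho}\dd x,\qquad \rho=\sum_{j=1}^n\sigma_j\delta_{x_j}.
\end{equation}
For such $\rho$, we have $0<\E e_\rho(\phi_1)\leq1$. By \eqref{eq:cov} and
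\eqref{eq:energy}, $\gamma^n\E e_\rho(\phi_1)$ tends to $e^{-\beta\F_1}$ as
$T\to\infty$ if $\sum_j\sigma_j=0$, and to $0$ otherwise. Dominated convergence
gives
\begin{equation}\label{eq:SG}
Z_k=\lim_{T\to\infty}\E\Bigl|\gamma\int_\Omega e^{i\phi_1}\Bigr|^{2k},
\qquad \Xi(z)=\lim_{T\to\infty}\Xi_T(z),
\quad\text{where }\ \Xi_T(z):=\E e^{zU(\phi_1)}.
\end{equation}
The second limit is locally uniform in $z\in\mathbb C$.

\subsection{The flow equation}
For $1\leq s\leq t\leq T$, define
\begin{align*}
P_{s,t}F(\varphi)&:=\E F(\varphi+\phi_s-\phi_t),&
\nabla_{t,y}F(\varphi)&:=\frac{\mathrm d}{\mathrm d\ve}\Big|_{\ve=0}
F\bigl(\varphi+\ve h_t(y-\cdot)\bigr),\\
\mc L_tF&:=\frac12\int\nabla_{t,y}^2F\dd y,&
\Gamma_t(F,F')&:=\frac12\int\nabla_{t,y}F\,\nabla_{t,y}F'\dd y.
\end{align*}
These operators do not depend on $T$. For every finitely supported complex $\rho$,
\begin{equation}\label{eq:action}
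P_{s,t}e_\rho=\exp\Bigl(-\frac12\int_s^t\!\!\int(h_r*\rho)^2\dd y\dd r\Bigr)e_\rho,
\qquad \nabla_{t,y}e_\rho=i(h_t*\rho)(y)\,e_\rho .
\end{equation}

Define functionals $U_{n,t}$ by the formal series
\[
\log P_{1,t}e^{zU}=\sum_{n\geq1}z^nU_{n,t}.
\]
They are real and even, and $U_{n,1}=0$ for $n\geq2$. Since $U_{n,t}$ is a linear
combination of products $\prod_lP_{1,t}(U^{j_l})$ with $\sum_lj_l=n$, it has the
form
\begin{equation}\label{eq:form}
U_{n,t}=\sum_{\sigma\in\{\pm1\}^n}\int_{\Omega^n}f_{n,t}(\sigma,x)\,
e_{\sum_j\sigma_j\delta_{x_j}}\dd x,
\end{equation}
where $f_{n,t}$ and $\partial_tf_{n,t}$ are bounded for $1<t\leq T$. By
\eqref{eq:action}, $P_{1,t}e^{zU}$ solves $\partial_tF=\mc L_tF$ at each order in
$z$. Taking the logarithm, we obtain
\begin{equation}\label{eq:flow}
\partial_tU_{n,t}=\mc L_tU_{n,t}+B_{n,t},\qquad
B_{n,t}:=\sum_{j=1}^{n-1}\Gamma_t(U_{j,t},U_{n-j,t}).
\end{equation}
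Since $\partial_s(P_{s,t}U_{n,s})=P_{s,t}B_{n,s}$, it follows that
\begin{equation}\label{eq:duhamel}
U_{1,t}=P_{1,t}U,\qquad U_{n,t}=\int_1^tP_{s,t}B_{n,s}\dd s\quad(n\geq2).
\end{equation}

\subsection{Complex charges and cancellations}
We do not estimate the kernels $f_{n,t}$. Instead, we represent $U_{n,t}$ with a
larger family of exponentials.

\begin{definition}[Clouds]
Let $L\geq1$ be an integer and $t\geq1$. An \emph{$(L,t)$-cloud at $x$} is a
complex measure
\[
\rho=q\delta_x+\rho^\circ,\qquad
\rho^\circ=\sum_{j=1}^L\alpha_j(\delta_{y_j}-\delta_{y_j'}),
\]
with $q\in\mathbb Z\cap[-L,L]$, $y_j,y_j'\in B(x,Lt)$, $\alpha_j\in\mathbb C$ and
$\sum_j|\alpha_j|(1+|y_j-y_j'|)\leq Lt$.

We write $F=\mc O_t(A)$ if, for some constant $L$,
\[
F=\int e_\rho\,\nu(\mathrm dx,\mathrm d\rho),
\]
where $\nu$ is a complex measure on the pairs formed by a point $x$ and an
$(L,t)$-cloud $\rho$ at $x$, and the $x$-marginal of $|\nu|$ is at most
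$LAt^{-2}\indic_\Omega(x)\dd x$.
\end{definition}

Thus $A$ bounds the total weight of the clouds in a square of side $t$. The
measure $\nu$ is finite and lives on a bounded finite-dimensional set of
parameters, so derivatives and Gaussian expectations pass under the integral. By
\eqref{eq:h}, an $(L,t)$-cloud at $x$ satisfies, for all $r\geq t$,
\begin{equation}\label{eq:cloud}
|h_r*\rho|\leq Cr^{-3/2}\,\indic_{B(x,(L+1)r)},\qquad
|h_r*\rho^\circ|\leq Ct\,r^{-5/2}\,\indic_{B(x,(L+1)r)}.
\end{equation}

\begin{lemma}[Products]\label{lem:product}
If $F=\mc O_t(A)$ and $F'=\mc O_t(A')$, then $\Gamma_t(F,F')=\mc O_t(AA'/t)$.
\end{lemma}

\begin{proof}
For $(L,t)$-clouds $\rho$ at $x$ and $\rho'$ at $x'$,
\[
\Gamma_t(e_\rho,e_{\rho'})
=-\frac12\Bigl(\int(h_t*\rho)(h_t*\rho')\Bigr)e_{\rho+\rho'}.
\]
By \eqref{eq:cloud}, the coefficient is $O(1/t)$, and it vanishes unless
$|x-x'|\leq2(L+1)t$. In that case,
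\[
\rho+\rho'=(q+q')\delta_x+\rho^\circ+(\rho')^\circ+q'(\delta_{x'}-\delta_x)
\]
is an $(L',t)$-cloud at $x$, with $L'$ depending only on $L$. For fixed $x$, the
pairs $(x',\rho')$ concerned have total weight at most $CA'$.
\end{proof}

\begin{lemma}[Change of scale]\label{lem:contraction}
If $F=\mc O_s(A)$ is even and $t\geq s$, then
\[
P_{s,t}F=\const+\mc O_t\bigl((t/s)^aA\bigr).
\]
\end{lemma}

\begin{proof}
Set $\ve=s/t$. Since $F$ is even, $F(\varphi)=\int\cos\varphi(\rho)\dd\nu$. Hence
\[
P_{s,t}F(\varphi)=\int M(\rho)\cos\varphi(\rho)\dd\nu,
\]
where $M(\rho)=M(-\rho)$ is the exponential factor in \eqref{eq:action}. Expanding
the square and using \eqref{eq:h} and \eqref{eq:cloud}, we find
\[
\int(h_r*\rho)^2=\frac{\beta q^2}r+O\Bigl(\frac s{r^2}\Bigr)\quad(r\geq s),
\qquad\text{so that}\qquad |M(\rho)|\leq C\ve^{\beta q^2/2}.
\]

\emph{Charged clouds.} An $(L,s)$-cloud is also an $(L,t)$-cloud. By \eqref{eq:a},
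the terms with $q\neq0$ have weight per unit area at most
$CAs^{-2}\ve^{\beta/2}\leq CAt^{-2}\ve^{-a}$, as required.

\emph{Neutral clouds.} For $0<\ve\leq1$ and $Y\in\mathbb C$, the residues at $0$
and $\pm\ve$ give
\begin{equation}\label{eq:residue}
\cos(\ve Y)=1+\frac{\ve^2}{2\pi i}\oint_{|\zeta|=2}
\frac{e^{i\zeta Y}}{\zeta(\zeta^2-\ve^2)}\dd\zeta .
\end{equation}
When $q=0$, take $Y=\varphi(\rho)/\ve$. This writes $\cos\varphi(\rho)-1$ as a
superposition of the functionals $e_{\zeta\rho/\ve}$, with total weight at most
$\ve^2/3$. Each $\zeta\rho/\ve$ is a neutral $(2L,t)$-cloud at $x$. Up to a
constant, the terms with $q=0$ thus have weight per unit area at most
$CAs^{-2}\ve^2=CAt^{-2}$.
\end{proof}

\begin{prop}[Bounds at every order]\label{prop:orders}
For each $n\geq1$ and all $t\geq1$,
\[
U_{n,t}=\const+\mc O_t(t^{na}),\qquad B_{n,t}=\mc O_t(t^{na-1})\quad(t>1).
\]
\end{prop}

\begin{proof}
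We have $U=\mc O_1(1)$ and $B_{1,t}=0$, so Lemma~\ref{lem:contraction} gives the
case $n=1$. Let $n\geq2$ and assume the result at lower orders. Since $\Gamma_s$
ignores constants, Lemma~\ref{lem:product} gives $B_{n,s}=\mc O_s(s^{na-1})$. This
functional is even. By \eqref{eq:duhamel} and Lemma~\ref{lem:contraction},
\[
U_{n,t}=\const+\mc O_t\Bigl(\int_1^t(t/s)^as^{na-1}\dd s\Bigr)
=\const+\mc O_t(t^{na}).
\]
The representing measures can be integrated in $s$ because the two lemmas
construct them by formulas that are measurable in the scales.
\end{proof}

\subsection{Limits of the cumulants}
Set $c_n(t):=U_{n,t}(0)/|\Omega|$. Then $c_n(1)=0$ for $n\geq2$.

\begin{coro}\label{coro:cumulants}
For $t>1$,
\begin{equation}\label{eq:cn}
|c_n'(t)|\leq Ct^{na-3}\quad\text{for all $n$},\qquad
|c_n(t)|\leq Ct^{na-2}\quad\text{for odd $n$}.
\end{equation}
If $k<1/a$, then $b_k(\Omega)$ is bounded uniformly in $\Omega$, it has a limit
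$b_k$ as $|\Omega|\to\infty$, and
\begin{equation}\label{eq:tail}
|b_k(\Omega)-c_{2k}(t)|\leq Ct^{2ka-2}\qquad(t\geq1).
\end{equation}
\end{coro}

\begin{proof}
Let $F=\mc O_t(A)$. For a constant field $\varphi$, we have $|e_\rho(\varphi)|=1$,
hence $|F(\varphi)|\leq CA|\Omega|t^{-2}$. By \eqref{eq:action} and
\eqref{eq:cloud}, we also have $|\mc L_tF(0)|\leq CA|\Omega|t^{-3}$. The bound on
$c_n'$ now follows from \eqref{eq:flow} and Proposition~\ref{prop:orders}. For odd
$n$, \eqref{eq:form} gives $2U_{n,t}(0)=U_{n,t}(0)-U_{n,t}(\pi)$. The constant of
Proposition~\ref{prop:orders} cancels in this difference, which proves the second
bound.

By \eqref{eq:SG}, $c_{2k}(T)\to b_k(\Omega)$ as $T\to\infty$. Integrating
\eqref{eq:cn} from $t$ to $\infty$ gives \eqref{eq:tail}, and $t=1$ gives the
uniform bound. It remains to show that $c_n(t)$ converges as $|\Omega|\to\infty$
for fixed $t$, since \eqref{eq:tail} is uniform in $\Omega$. The number
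$n!\,U_{n,t}(0)$ is the integral over $\Omega^n$ of the joint cumulant of the
variables $2\gamma\cos(\phi_1(x_j)-\phi_t(x_j))$. This cumulant is bounded and
translation invariant. It vanishes if $\max_j|x_j-x_1|>2nt$, because
$\phi_1-\phi_t$ has range of dependence $2t$. Its integral divided by $|\Omega|$
therefore converges.
\end{proof}

\section{Lower and upper bounds on the pressure}\label{sec:pressure}

In this section we prove the grand-canonical form of the expansion.

\begin{prop}[Expansion of the pressure]\label{prop:pressure}
Let $0<z<1$, and let $\Omega$ be a square of side at least $z^{-1/a}$. Then
\[
\Bigl|\frac{\log\Xi(z)}{|\Omega|}-\sum_{1\leq k<1/a}b_k(\Omega)z^{2k}\Bigr|
\leq Cz^{2/a}\bigl(1+|\log z|\,\indic_{1/a\in\mathbb N}\bigr).
\]
\end{prop}

\subsection{The truncated flow}
Let $R=z^{-1/a}$, $m=\lfloor2/a\rfloor$ and $T>R$. For $t\leq R$, define
\[
W_t:=\sum_{n=1}^mz^nU_{n,t},\qquad
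H_t:=\sum_{\substack{j,l\leq m\\ j+l>m}}z^{j+l}\,\Gamma_t(U_{j,t},U_{l,t}).
\]
Then $W_1=zU$, and \eqref{eq:flow} gives
$\partial_tW_t=\mc L_tW_t+\Gamma_t(W_t,W_t)-H_t$. Since $zt^a\leq1$,
Proposition~\ref{prop:orders} and Lemma~\ref{lem:product} give
\begin{equation}\label{eq:WH}
W_t=\const+\mc O_t(zt^a),\qquad H_t=\mc O_t\bigl((zt^a)^{m+1}/t\bigr).
\end{equation}
Since $(m+1)a>2$, we also have
\begin{equation}\label{eq:int}
\int_1^R(zt^a)^{m+1}t^{-3}\dd t\leq CR^{-2}.
\end{equation}

We reveal the noise from large scales to small ones, so that time is $T-t$, and
stochastic integrals refer to this filtration. For a real predictable process
$v=v_t(y)$ that is bounded and supported in a fixed bounded set, let
\[
\mc E(v):=\exp\Bigl(\iint v\dd\xi-\frac12\iint v^2\Bigr).
\]
Girsanov's theorem \cite[Chapter~10]{DZ14} states that $\E\mc E(v)=1$, and that
$\xi-v\dd t\dd y$ is a white noise for the same filtration under $\mc E(v)\PP$.

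Set $u_t(y):=\nabla_{t,y}W_t(\phi_t)$ for $t\leq R$, and $u_t:=0$ for $t>R$. By
\eqref{eq:form}, $u$ is bounded and vanishes outside the $R$-neighborhood of
$\Omega$, whose area is at most $9|\Omega|$. Apply It\^o's formula to each
exponential in \eqref{eq:form}, and integrate over the positions by the stochastic
Fubini theorem. This gives
\[
W_1(\phi_1)=W_R(\phi_R)+\iint u\dd\xi
+\int_1^R(\mc L_tW_t-\partial_tW_t)(\phi_t)\dd t .
\]
Inserting the equation for $W_t$, we obtain the exact identity
\begin{equation}\label{eq:ito}
e^{zU(\phi_1)}=e^{W_R(0)+X}\,\mc E(u),\qquad
X:=W_R(\phi_R)-W_R(0)+\int_1^RH_t(\phi_t)\dd t .
\end{equation}

\begin{lemma}[Control of the remainder]\label{lem:moments}
Let $\Q\ll\PP$ be a probability measure such that, for every deterministic,
bounded and compactly supported real function $f=f(r,y)$,
\begin{equation}\label{eq:subgauss}
\log\E_\Q\exp\Bigl(\iint f\dd\xi\Bigr)\leq\frac12\iint f^2+\iint r^{-3/2}|f| .
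\end{equation}
Then $\E_\Q|X|\leq C|\Omega|R^{-2}$, and
$\E_\Q|t^{3/2}u_t(y)|^{m+1}\leq C(zt^a)^{m+1}$ for all $t$ and $y$.
\end{lemma}

\begin{proof}
Let $\rho$ be an $(L,t)$-cloud. Since $q$ is real,
\[
|e_\rho(\phi_t)|^{m+1}=\exp\Bigl(\iint f\dd\xi\Bigr),\qquad
f=-(m+1)\indic_{r>t}\operatorname{Im}(h_r*\rho^\circ).
\]
By \eqref{eq:cloud}, the right-hand side of \eqref{eq:subgauss} is at most
$C\int_t^\infty(t^2r^{-3}+tr^{-2})\dd r\leq C$. So $e_\rho(\phi_t)$ is bounded in
$L^{m+1}(\Q)$. For $F=\mc O_t(A)$, Minkowski's inequality, \eqref{eq:action} and
\eqref{eq:cloud} then yield
\[
\E_\Q|F(\phi_t)|\leq CA|\Omega|t^{-2},\qquad
\|\nabla_{t,y}F(\phi_t)\|_{L^{m+1}(\Q)}\leq CAt^{-3/2}.
\]
Recall also that $|F(0)|\leq CA|\Omega|t^{-2}$. Both claims follow from
\eqref{eq:WH} and \eqref{eq:int}.
\end{proof}

\subsection{Proof of the expansion of the pressure}
\begin{proof}[Proof of Proposition~\ref{prop:pressure}]\

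\noindent\textbf{Step 1: lower bound.}
Let $\tilde u_t=u_t\indic_{|u_t|\leq t^{-3/2}}$ and $\Q=\mc E(\tilde u)\PP$. Then
$\tilde\xi=\xi-\tilde u\dd t\dd y$ is a white noise under $\Q$. Since
$|\tilde u_t|\leq t^{-3/2}$, the condition \eqref{eq:subgauss} holds. Moreover,
\[
\log\frac{\mc E(u)}{\mc E(\tilde u)}
=\iint(u-\tilde u)\dd\tilde\xi-\frac12\iint(u-\tilde u)^2,
\]
and the first integral has mean zero under $\Q$. By \eqref{eq:ito} and Jensen's
inequality,
\[
\log\Xi_T(z)=\log\E_\Q\frac{e^{zU(\phi_1)}}{\mc E(\tilde u)}
\geq W_R(0)+\E_\Q X-\frac12\E_\Q\iint(u-\tilde u)^2 .
\]
Pointwise, $(u_t-\tilde u_t)^2\leq t^{-3}|t^{3/2}u_t|^{m+1}$. Hence
Lemma~\ref{lem:moments} and \eqref{eq:int} give
\[
\log\Xi_T(z)\geq W_R(0)-C|\Omega|R^{-2}.
\]

\noindent\textbf{Step 2: upper bound.}
Now let $\Q=\Xi_T(z)^{-1}e^{zU(\phi_1)}\PP$. For real $f$ and $\rho$, a Gaussian
integration gives
\[
\E\bigl[e^{\iint f\dd\xi}\,e_\rho(\phi_1)\bigr]
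=e^{\frac12\iint f^2}\,e^{i\iint f\,(h_r*\rho)}\,\E e_\rho(\phi_1).
\]
The coefficients in \eqref{eq:expand} and the numbers $\E e_\rho(\phi_1)$ are
positive. Bounding each phase by $1$, we get
$\E_\Q e^{\iint f\dd\xi}\leq e^{\frac12\iint f^2}$, so \eqref{eq:subgauss} holds
again. By \eqref{eq:ito}, Jensen's inequality and Lemma~\ref{lem:moments},
\[
1=\E\mc E(u)=\Xi_T(z)\,e^{-W_R(0)}\,\E_\Q e^{-X}
\geq\Xi_T(z)\,e^{-W_R(0)-C|\Omega|R^{-2}}.
\]

\noindent\textbf{Step 3: conclusion.}
Letting $T\to\infty$ in both bounds, we obtain
\[
\frac{\log\Xi(z)}{|\Omega|}=\sum_{n\leq2/a}z^nc_n(R)+O(R^{-2}).
\]
Note that $z^nR^{na-2}=R^{-2}=z^{2/a}$. By \eqref{eq:cn}, each odd term is
$O(R^{-2})$. By \eqref{eq:tail}, each term with $n=2k<2/a$ equals
$b_k(\Omega)z^{2k}+O(R^{-2})$. If $1/a$ is an integer, there remains the term
$n=2/a$. Integrating \eqref{eq:cn} from $1$ to $R$ bounds it by $CR^{-2}\log R$.
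\end{proof}

\section{Return to the canonical ensemble}\label{sec:canonical}

From now on $\Omega=\lambda^{-1}\Lambda$, so that $|\Omega|=N\lambda^{-2}$, and we
write $\delta=\delta_{\beta,\lambda}$. By \eqref{eq:energy} and scaling,
\begin{equation}\label{eq:scaling}
\int_{\Lambda^{2k}}e^{-\beta\F_\lambda}=\lambda^{(4-\beta)k}Z_k\in(0,\infty).
\end{equation}
By dominated convergence, $b_1(\Omega)=Z_1/|\Omega|\to\mc Z_\beta$ as $N\to\infty$.

\subsection{Identification of the dipole activities}
\begin{lemma}\label{lem:activities}
For every $k\geq2$,
\begin{equation}\label{eq:Kb}
N^{k-1}\K_k=k!\,\lambda^{2(k-1)}\frac{b_k(\Omega)}{b_1(\Omega)^k}.
\end{equation}
\end{lemma}

\begin{proof}
The stable matching of $k$ pairs is the identity exactly when all the events
$\mc A_{ij}$ hold. Indeed, if it is the identity and $i$ is matched before $j$,
then $|x_i-y_i|$ is the least of the four distances compared in $\mc A_{ij}$.
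Conversely, if all $\mc A_{ij}$ hold, no step of the procedure can select a pair
$(x_i,y_j)$ with $i\neq j$, by induction on the steps.

The energy is symmetric in $y_1,\dots,y_k$, so the $k!$ possible matchings have
equal weights. By \eqref{eq:energy} and \eqref{eq:scaling},
\[
\frac{Z_k}{k!\,Z_1^k}
=\E_{\mu^{\otimes k}}\Bigl[\prod_{i<j}e^{-\beta v_{ij}}\indic_{\mc A_{ij}}\Bigr]
=\sum_{\Pi}\ \prod_{V\in\Pi,\ |V|\geq2}\K_{|V|},
\]
where $\Pi$ runs over the partitions of $[k]$. For the second equality, expand the
product over graphs and group the connected components. The exponential formula
for set partitions now gives, as formal series,
\[
\log\Xi(z)=z^2Z_1+\sum_{k\geq2}\frac{\K_k}{k!}(z^2Z_1)^k .
\]
Thus $|\Omega|b_k(\Omega)=\K_k(|\Omega|b_1(\Omega))^k/k!$, which is \eqref{eq:Kb}.
\end{proof}

In the next two subsections, $\lambda$ is small and $N\geq N_0(\lambda)$. We take
$a=2-\beta/2$ if $\beta<4$, and $a=1/(p_0+2)$ if $\beta\geq4$. In the first case,
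$k<1/a$ means $k\leq p$, and $1/a\in\mathbb N$ means $\beta=\beta_{p+1}$. Define
\[
\Phi_N(w):=w+\sum_{k=2}^p\frac{N^{k-1}\K_k}{k!}w^k,\qquad
z(w):=\lambda\sqrt{w/b_1(\Omega)}.
\]
By \eqref{eq:Kb}, $N\Phi_N(w)=|\Omega|\sum_{k\leq p}b_k(\Omega)z(w)^{2k}$. Hence
Proposition~\ref{prop:pressure} gives
\begin{equation}\label{eq:GC}
\log\Xi(z(w))=N\Phi_N(w)+O(N\delta),\qquad w\in[\tfrac16,6].
\end{equation}
Indeed, for $\beta<4$ we have
$|\Omega|\lambda^{2/a}=N\lambda^{2(\beta-2)/(4-\beta)}$. For $\beta\geq4$, the
additional term $k=p_0+1$ and the remainder are both
$O(|\Omega|\lambda^{2p_0+2})=O(N\lambda^{2p_0})$.

By \eqref{eq:Kb} and Corollary~\ref{coro:cumulants},
\begin{equation}\label{eq:small}
N^{k-1}|\K_k|\leq C\lambda^2\qquad(2\leq k\leq p).
\end{equation}
The intermediate value theorem therefore provides $w_N\in[\frac12,2]$ with
$w_N\Phi_N'(w_N)=1$. Set
\[
J_N:=\Phi_N(w_N)-\log w_N-1 .
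\]
We will express both $\log Z_{N,\beta}^\lambda$ and $S_N$ in terms of $J_N$.

\subsection{Equivalence of ensembles}
\begin{lemma}\label{lem:ensembles}
We have
\[
\log Z_{N,\beta}^\lambda=2N\log N
+N\bigl((2-\beta)\log\lambda+\log\mc Z_\beta-1\bigr)+NJ_N+O(N\delta).
\]
\end{lemma}

\begin{proof}
Let $z=z(w_N)$, and consider the probability weights
$\pi_k=z^{2k}Z_k/(k!^2\,\Xi(z))$, $k\geq0$. We show that $\log\pi_N=O(N\delta)$.

\smallskip\noindent\textbf{Step 1: a likely value near $N$.}
The function $s\mapsto\Phi_N(w_Ne^s)-s$ is critical at $0$ and has a bounded
second derivative on $[-1,1]$. By \eqref{eq:GC}, for $s=\pm\sqrt\delta$,
\[
\sum_k\pi_ke^{s(k-N)}=e^{-sN}\frac{\Xi(z(w_Ne^s))}{\Xi(z(w_N))}\leq e^{C_1N\delta}
\]
with a constant $C_1>0$. By Markov's inequality, the integers with
$|k-N|>2C_1N\sqrt\delta$ have total probability at most
$2e^{-C_1N\delta}\leq\frac12$. For small $\lambda$ we have
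$2C_1\sqrt\delta\leq\frac14$, so there is an integer $k$ such that
\[
j:=|k-N|\leq2C_1N\sqrt\delta\leq N/4,\qquad \pi_k\geq\frac1{2N}.
\]

\noindent\textbf{Step 2: moving to $N$.}
By \eqref{eq:SG} and the Cauchy--Schwarz inequality, $Z_k^2\leq Z_{k-j}Z_{k+j}$.
Since $k-j\geq N/2$,
\[
\frac{(k-j)!\,(k+j)!}{k!^2}=\prod_{l=1}^j\Bigl(1+\frac j{k-j+l}\Bigr)
\leq e^{2j^2/N}.
\]
One of the integers $k\pm j$ equals $N$, and therefore
\[
(2N)^{-2}\leq\pi_k^2\leq e^{4j^2/N}\pi_{k-j}\pi_{k+j}\leq e^{CN\delta}\pi_N .
\]
As $\pi_N\leq1$, this proves that $\log\pi_N=O(N\delta)$ for $N\geq N_0(\lambda)$.

\smallskip\noindent\textbf{Step 3: conclusion.}
By \eqref{eq:scaling} and the definition of $\pi_N$,
\[
\log Z_{N,\beta}^\lambda=(4-\beta)N\log\lambda+2\log N!
-N\log\frac{\lambda^2w_N}{b_1(\Omega)}+\log\Xi(z)+\log\pi_N .
\]
We conclude by \eqref{eq:GC}, Stirling's formula and $b_1(\Omega)\to\mc Z_\beta$.
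\end{proof}

\subsection{Evaluation of the cluster series}
This subsection is purely combinatorial. Besides Cayley's formula, we use the
following classical facts \cite[Chapter~5]{FV17}, \cite{Pen67}.
\begin{enumerate}
\item[(a)] $|\mathrm I(G)|$ is at most the number of spanning trees of $G$. For
the complete graph on $d$ vertices, $\mathrm I(G)=(-1)^{d-1}(d-1)!$.
\item[(b)] If \eqref{eq:SN} converges absolutely, then $e^{S_N}$ is the sum of
$\prod_V\K_{|V|}$ over all collections of disjoint sets $V\subset[N]$ with
$2\leq|V|\leq p$.
\end{enumerate}

\begin{lemma}\label{lem:series}
The series \eqref{eq:SN} and \eqref{eq:Mayer} converge absolutely. As $N\to\infty$
at fixed $\lambda$,
\[
S_N=-N\,\Mayer+o(N),\qquad S_N=NJ_N+O(\log N).
\]
\end{lemma}

\begin{proof}\

\noindent\textbf{Step 1: convergence.}
By \eqref{eq:small}, the sum of $|\K_{|V|}|$ over the sets $V$ with
$2\leq|V|\leq p$ that contain a given point is at most $\eta:=C\lambda^2$. We use
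(a), fix a spanning tree, and sum over the $V_i$ one leaf at a time. The $n$-th
term of \eqref{eq:SN}, with absolute values inside the sum, is then at most
\begin{equation}\label{eq:dom}
\frac{n^{n-2}}{n!}N\eta\,(p\eta)^{n-1}\leq N(ep\eta)^n,
\end{equation}
which is summable for small $\lambda$.

\smallskip\noindent\textbf{Step 2: reduction to hypertrees.}
The limits $\ksf_2,\dots,\ksf_p$ exist by \eqref{eq:Kb} and
Corollary~\ref{coro:cumulants}. Fix $n$, and sort the clusters by the size
$k\leq np$ of their union, which can be chosen in $\binom Nk\sim N^k/k!$ ways. A
cluster with union $[k]$ thus accounts for a contribution
$O(N^{k+n-\sum_i|V_i|})$. The bipartite graph joining $i\in[n]$ to the elements of
$V_i$ is connected, with $k+n$ vertices and $\sum_i|V_i|$ edges. So the exponent
is at most $1$, with equality exactly when this graph is a tree, that is, for
hypertrees.

For a hypertree, $G(\mathbf V)$ consists of the complete graphs on the sets
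$\{i:l\in V_i\}$, glued along a tree. A spanning subgraph is connected if and only
if its restriction to each of them is connected. By (a) and $\sum_l(d_l-1)=n-1$,
\[
\mathrm I(G(\mathbf V))=(-1)^{n-1}\prod_l(d_l-1)! .
\]
Hence the $n$-th term of $S_N/N$ converges to that of $-\Mayer$, and the same
holds with absolute values inside the sums. By \eqref{eq:dom}, the series
\eqref{eq:Mayer} converges absolutely and $S_N/N\to-\Mayer$.

\smallskip\noindent\textbf{Step 3: saddle point.}
By (b) and the exponential formula, $e^{S_N}$ is $N!\,N^{-N}$ times the
coefficient of $w^N$ in $e^{N\Phi_N(w)}$. Cauchy's formula on $|w|=w_N$ gives
\[
e^{S_N}=\frac{N!\,e^N}{N^N}\,\frac{e^{NJ_N}}{2\pi}
\int_{-\pi}^\pi e^{Nf_N(\theta)}\dd\theta,\qquad
f_N(\theta):=\Phi_N(w_Ne^{i\theta})-\Phi_N(w_N)-i\theta .
\]
By \eqref{eq:small} and $1-\cos k\theta\leq k^2(1-\cos\theta)$, we have
$\operatorname{Re}f_N(\theta)\leq-\frac14(1-\cos\theta)$ for small $\lambda$. By
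the choice of $w_N$, $f_N(\theta)=-\frac12\sigma_N^2\theta^2+O(|\theta|^3)$ with
$\sigma_N^2=w_N+O(\lambda^2)\in[\frac14,3]$. After rescaling $\theta$ by $\sqrt N$,
dominated convergence shows that the integral is asymptotic to
$\sqrt{2\pi/(N\sigma_N^2)}$. Stirling's formula completes the proof.
\end{proof}

\subsection{Proof of the free-energy expansion}
\begin{proof}[Proof of Theorem~\ref{thm}]
If $k\geq2$ and $\beta>\beta_k$, then $2-\beta/2<1/k$, so some $a<1/k$ satisfies
\eqref{eq:a}. Corollary~\ref{coro:cumulants}, applied with this $a$, and
Lemma~\ref{lem:activities} give
\[
\ksf_k=k!\,b_k\,\mc Z_\beta^{-k}\,\lambda^{2(k-1)}
\qquad\text{for every }\lambda\in(0,1),
\]
where $b_k$ depends only on $\beta,k,\chi$. This proves item (2). Items (1) and
(3) follow from \eqref{eq:scaling} and Lemmas~\ref{lem:ensembles}
and~\ref{lem:series}, since every term that is $o(N)$ at fixed $\lambda$ is at
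most $N\delta_{\beta,\lambda}$ for $N\geq N_0(\lambda)$.
\end{proof}

\appendix
\section{Auxiliary estimates on the covariance}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $\psi$ be a smooth real radial function supported in the unit disk, with
$\int\psi^2=1$. For $t=1+r$ with $r>0$, set
\[
h_t:=\sqrt\beta\,r^{-3/2}\,\chi*\psi(\cdot/r).
\]
It is even, jointly continuous and supported in $B(0,t)$. Write
$\psi*\psi(x)=\vartheta(|x|)$. Then $\vartheta$ is Lipschitz and compactly
supported, $\vartheta(0)=1$, and
\[
h_t*h_t=\beta r^{-1}\,\chi*\chi*\vartheta(|\cdot|/r).
\]
If $r\leq1$, then $|h_t|\leq\sqrt\beta\,\|\chi\|_\infty\|\psi\|_1$, which implies
all of \eqref{eq:h}. If $r\geq1$, then $|h_t|\leq Cr^{-3/2}$,
$|\nabla h_t|\leq Cr^{-5/2}$ and $h_t*h_t(0)=\beta r^{-1}(1+O(r^{-1}))$, which
again gives \eqref{eq:h}. Finally, there is $c'\in\R$ such that, for $0<|x|\leq S$,
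\[
\int_0^S\vartheta(|x|/r)\frac{\mathrm dr}r
=\int_{|x|/S}^\infty\vartheta(v)\frac{\mathrm dv}v
=-\log|x|+\log S+c'+O(|x|/S).
\]
Taking $S=T-1$ and convolving with $\beta\,\chi*\chi$ proves \eqref{eq:cov}.
\end{proof}

\end{document}
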